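\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Rank stability in quadratic extensions\\ without linear equations in primes}
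\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alp\"oge, Bhargava, Ho, and Shnidman that every quadratic extension $K/F$ of number fields admits an abelian variety having the same positive rank over $F$ and over $K$. Earlier proofs depend on solving linear equations in the primes of a number field. We replace this input by an elementary inequality for difference sets, which we prove using Cauchy--Schwarz and the sum of a geometric series. The only result on the distribution of primes that we need is Chebotarev's theorem.
\end{abstract}

\section{Introduction}

Hilbert's tenth problem asks for a procedure that decides whether a given diophantine equation is soluble in integers. Davis, Putnam, and Robinson~\cite{DPR} and Matiyasevich~\cite{Mat} proved that there is none. Denef and Lipshitz~\cite{DL} conjectured that $\Z$ is diophantine in the ring of integers of every number field, which would extend this conclusion to all such rings.

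Work of Poonen, Cornelissen--Pheidas--Zahidi, and Shlapentokh reduced the conjecture to a question about Mordell--Weil ranks; see \cite[Theorems 3.1 and 4.8]{MRS} for the final form of the reduction, and \cite{Poonen} for its history and another proof. Alp\"oge, Bhargava, Ho, and Shnidman answered that question as follows.

\begin{theorem}[{\cite[Theorem 1.1]{ABHS}}]\label{thm:main}
For every quadratic extension $K/F$ of number fields, there is an abelian variety $A$ over $F$ with $\rank A(F)=\rank A(K)>0$.
\end{theorem}

\begin{corollary}[\cite{KP,ABHS}]\label{cor:main}
Hilbert's tenth problem is undecidable over the ring of integers of every number field.
\end{corollary}

Corollary~\ref{cor:main} was first obtained by Koymans and Pagano~\cite{KP}, who proved Theorem~\ref{thm:main}, with $A$ an elliptic curve, when $K=F(i)$ and $F$ has at least $32$ real places. Zywina~\cite{Zywina} later showed that for every $K/F$ one can take $A$ to be an elliptic curve of rank one. All three arguments combine a descent with a theorem on simultaneous prime values of linear forms over a number field; see the survey~\cite{KPsurvey}. Koymans and Pagano need four forms, and use Kai's extension~\cite{Kai} of the Green--Tao--Ziegler theorem. Zywina applies Kai's theorem to three forms. The proof in~\cite{ABHS} also needs three, and appeals either to Kai's theorem or to Mitsui's number field version~\cite{Mitsui} of Vinogradov's method. It further uses a theorem of Yu~\cite{Yu} to find a twist with trivial Selmer group, and the Siegel--Mahler theorem and a uniform bound on torsion to find a point of infinite order.

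In this paper we prove Theorem~\ref{thm:main} without any of these results. Beyond the basic theory of number fields and abelian varieties, we use Hilbert reciprocity, Tate's local duality, and Chebotarev's theorem for fixed extensions. No sieve, exponential sum over primes, or estimate of Siegel--Walfisz type is involved. Our $A$, like that of~\cite{ABHS}, is a Weil restriction of a Jacobian, so we do not recover Zywina's refinement.

\medskip

Let us outline the argument. Its framework comes from~\cite{ABHS}. By Weil restriction, we may suppose that $F$ contains a root of unity $\zeta$ of odd prime order $\ell$. Let $J_t$ be the Jacobian of $y^2-y=tx^\ell$. The growth of its rank from $F$ to $K$ is controlled by a $(1-\zeta)$-Selmer group $\Sel_t$, which is insensitive to the prime factors of $t$ that are inert in $K$ and do not divide $\ell$. If $t=a(a-b)/b^2$, then the curve has the rational point $(1,a/b)$. The problem is therefore to control the split primes dividing $a$, $b$, and $a-b$ all at once.

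Let $s=\dim\Sel_1$. Following an idea of Mazur and Rubin~\cite{MR}, we show that $\Sel_t$ is trivial whenever $t$ is an $\ell$-th power locally at $\ell$ and its split prime factors consist of one prime from each of $s$ Chebotarev sets. We take $a$ and $b$ to be products of inert primes, and ask $a-b$ to be a product of inert primes, $s$ such split primes, and an $\ell$-th power. Among the integers of $F$ of size $X$, the products of inert primes have density about $(\log X)^{-1/2}$. Lemma~\ref{lem:differences} says, roughly, that if a set $M$ is stable under multiplication by $\ell$-th powers and contains no difference of two elements of a set $B$, then
\[
(\text{density of }B)\cdot(\text{density of }M)\ll\frac{\log\log X}{\log X}.
\]
If the $s$ split primes are fixed in advance, then in our situation the left side is about $1/\log X$, and we learn nothing. The new observation is that they need not be fixed. Letting two of them vary multiplies the left side by $(\log\log X)^2$, and so forces a solution. Thus we begin by making the Selmer group \emph{larger}, so that $s\geq2$. The same two primes then show that our rational point has infinite order.

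\medskip

Section~\ref{sec:curve} contains the descent, and reduces the theorem to the existence of a suitable value of $y^2-y$ (Proposition~\ref{prop:exists}). Section~\ref{sec:exists} proves the inequality for difference sets and uses it to find such a value. Section~\ref{sec:final} concludes the proof.

\section{The curve $y^2-y=x^\ell$ and its twists}\label{sec:curve}

In this section and the next, $\ell$ is an odd prime, $F$ is a number field containing a primitive $\ell$-th root of unity $\zeta$, and $K/F$ is a quadratic extension with nontrivial automorphism $\sigma$. The words \emph{split} and \emph{inert} refer to $K/F$, and $w$ denotes a finite prime of $K$. All infinite places are complex and play no role.

For $t\in F^\times$, let $C_t$ be the smooth projective curve with affine equation
\[
y^2-y=tx^\ell,
\]
and let $J_t$ be its Jacobian. (Completing the square identifies $C_t$ with the curve $y^2=x^\ell+t^{\ell-1}/4$ from the family used in~\cite{ABHS}.) The curve has genus $(\ell-1)/2\geq1$ and a single point $\infty$ at infinity. It has good reduction at every prime not dividing $\ell$ at which $t$ is a unit, including the primes above $2$. Rescaling $x$ gives an isomorphism $C_t\simeq C_{t'}$ over any field in which $t/t'$ is an $\ell$-th power.

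\subsection{$(1-\zeta)$-Selmer groups}

Let $\zeta$ act on $C_t$ by multiplying $x$. Since the quotient has genus zero, this makes $\Z[\zeta]$ act on $J_t$. As $[\Q(\zeta):\Q]=2\dim J_t$, the endomorphism $\phi:=1-\zeta$ has degree $\Nm_{\Q(\zeta)/\Q}(1-\zeta)=\ell$. Its kernel is generated by the $F$-rational divisor class $(0,0)-\infty$, and we identify $J_t[\phi]$ with $\mu_\ell$ by sending this class to $\zeta$. We obtain Kummer maps
\[
J_t(K)/\phi J_t(K)\hookrightarrow K^\times/K^{\times\ell},\qquad
J_t(K_w)/\phi J_t(K_w)\hookrightarrow K_w^\times/K_w^{\times\ell},
\]
the first of which commutes with $\sigma$. Write $W_w(t)$ for the image of the second, and put
\[
\Sel_t:=\{\xi\in K^\times/K^{\times\ell}:\ \sigma\xi=\xi^{-1},\ \text{and $\xi\in W_w(t)$ for all $w$}\}.
\]

\begin{lemma}\label{lem:rank}
If $\Sel_t$ is trivial, then $\rank J_t(K)=\rank J_t(F)$.
\end{lemma}

\begin{proof}
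We must show that the finitely generated $\Z[\zeta]$-module $L=\{P\in J_t(K):\sigma P=-P\}$ is finite. The Kummer class of any $P\in L$ lies in $\Sel_t$, so $P=\phi R$ with $R\in J_t(K)$. Then $2P=\phi(R-\sigma R)\in\phi L$. Since also $\ell P\in\phi L$, we get $P\in\phi L$. Hence $L=\phi^{\ell-1}L=\ell L$, and $L$ is finite.
\end{proof}

\subsection{Silent primes and local conditions}

The primes away from $\ell$ that do not split impose no condition on $\Sel_t$. They are \emph{silent} in the language of~\cite{MRL}; the next lemma is our version of \cite[Lemma 2.2]{ABHS}.

\begin{lemma}\label{lem:silent}
Suppose that $w\nmid\ell$ and $\sigma w=w$. Then every $\xi\in K^\times/K^{\times\ell}$ with $\sigma\xi=\xi^{-1}$ is trivial at~$w$.
\end{lemma}

\begin{proof}
Let $\p$ be the prime of $F$ below $w$. The map $F_\p^\times/F_\p^{\times\ell}\to K_w^\times/K_w^{\times\ell}$ is injective because $[K_w:F_\p]=2$, and both groups have order $\ell^2$. So $\sigma$ acts trivially on the second group, and there $\xi=\xi^{-1}$.
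\end{proof}

Let $K_w^\ur$ be the maximal unramified extension of $K_w$.

\begin{lemma}\label{lem:torsion}
Suppose that $w$ has residue characteristic $p\neq\ell$ and that $\ell\nmid v_w(t)$. Then $\phi$ kills every point of $J_t(K_w^\ur)$ of finite order prime to $p$.
\end{lemma}

\begin{proof}
Some element $\tau$ of the inertia group multiplies $t^{1/\ell}$ by $\zeta^{-1}$. By good reduction, $\tau$ fixes the prime-to-$p$ torsion of $J_1$. The isomorphism $C_t\to C_1$ given by $(x,y)\mapsto(t^{1/\ell}x,y)$ then shows that $\tau$ acts as $\zeta$ on the prime-to-$p$ torsion of $J_t$.
\end{proof}

Let $(\ ,\ )_w$ be the $\ell$-th power Hilbert symbol on $K_w^\times/K_w^{\times\ell}$. For $w\nmid\ell$, a class in this group is \emph{unramified} if its valuation is divisible by $\ell$, or equivalently if it becomes trivial over $K_w^\ur$. If $\eta$ is unramified and nontrivial, then $(\xi,\eta)_w=1$ exactly when $\xi$ is unramified. Hilbert reciprocity states that $\prod_w(\xi,\eta)_w=1$ for all $\xi,\eta\in K^\times$. For these facts see \cite[V.3 and VI.8]{Neukirch}.

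\begin{lemma}\label{lem:local}
The group $W_w(t)$ depends only on the class of $t$ in $K_w^\times/K_w^{\times\ell}$. Moreover:
\begin{enumerate}
\item[\rm(a)] $(\xi,\eta)_w=1$ for all $\xi,\eta\in W_w(t)$;
\item[\rm(b)] if $w\nmid\ell$ and $\ell\mid v_w(t)$, then $W_w(t)$ is the group of unramified classes;
\item[\rm(c)] if $w\nmid\ell$ and $\ell\nmid v_w(t)$, then $W_w(t)$ contains no nontrivial unramified class.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion holds because rescaling $x$ commutes with $\zeta$ and preserves $(0,0)$ and $\infty$.

(a) By Tate's local duality, the local Kummer images of an isogeny and of its dual are orthogonal under the cup product defined by the Weil pairing \cite[I.3 and the proof of I.7.3]{Milne}. Under the canonical polarization of $J_t$, the dual of $\phi$ is $1-\zeta^{-1}=-\zeta^{-1}\phi$, which has the same kernel and the same Kummer image as $\phi$. The Weil pairing is a perfect pairing on this kernel $\mu_\ell$, so the cup product is the Hilbert symbol raised to a power prime to $\ell$.

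(b) Here $J_t$ has good reduction at $w$ and $w\nmid\deg\phi$, and this is the usual description of the Kummer image at such a prime.

(c) The profinite group $J_t(K_w)$ is the product of a finite $\ell$-group and an $\ell$-divisible group, so every class in $W_w(t)$ comes from a point $P$ of $\ell$-power order. If the class is unramified, then $P=\phi R$ with $R\in J_t(K_w^\ur)$. As $R$ also has $\ell$-power order, Lemma~\ref{lem:torsion} gives $P=0$.
\end{proof}

\subsection{Twists of stable rank}\label{subsec:stable}

The elements of $\Sel_1$ are unramified outside $\ell$, so $\Sel_1$ is finite. Put $s=s(K/F):=\dim_{\F_\ell}\Sel_1$.

\begin{lemma}\label{lem:enlarge}
There is an extension $F'/F$ of degree $\ell$ such that $s(KF'/F')\geq2$.
\end{lemma}

\begin{proof}
Choose primes $w_1,w_2\nmid\ell$ of $K$ above two distinct split primes. By weak approximation, there are $\beta_1,\beta_2\in K^\times$ that are $\ell$-th powers at all primes above $\ell$, such that $\beta_j$ has valuation $1$ at $w_j$ and valuation $0$ at the other three of $w_1,w_2,\sigma w_1,\sigma w_2$. The elements $\xi_j=\beta_j/\sigma\beta_j$ are then independent modulo $\ell$-th powers, and are inverted by $\sigma$.

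Choose $u\in F^\times$ of valuation $1$ at every prime of $F$ lying below a zero or pole of $\xi_1$ or $\xi_2$, and set $F'=F(u^{1/\ell})$. In $KF'$, all valuations of the $\xi_j$ are divisible by $\ell$. Hence both $\xi_j$ lie in the group $\Sel_1$ of $KF'/F'$, by Lemma~\ref{lem:local}(b). They remain independent, because the classes of $K^\times/K^{\times\ell}$ that become trivial in $KF'$ are the powers of $u$, and these are fixed by $\sigma$.
\end{proof}

From now until the end of Section~\ref{sec:exists}, assume that $s\geq2$, and fix a basis $\eta_1,\dots,\eta_s$ of $\Sel_1$. Let $\PP_j$ be the set of split primes $\p\nmid\ell$ of $F$ such that, at a prime $w$ above $\p$, the class $\eta_j$ is nontrivial and the other $\eta_k$ are trivial. The choice of $w$ does not matter, since $\sigma\eta_k=\eta_k^{-1}$. Thus the sets $\PP_j$ are disjoint.

By Kummer theory, $K(\eta_1^{1/\ell},\dots,\eta_s^{1/\ell})/K$ has Galois group $\mu_\ell^s$. Chebotarev's theorem therefore shows that the condition defining $\PP_j$ holds for a set of primes $w$ of positive natural density. The primes of $K$ that lie above split primes have density one, so for large $X$ we have
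\begin{equation}\label{eq:cheb}
\sum_{\p\in\PP_j,\ \Nm\p\leq X}\frac1{\Nm\p}\gg\log\log X.
\end{equation}

Call $t\in F^\times$ \emph{admissible} if it is an $\ell$-th power at every prime of $F$ above $\ell$, and there are primes $\p_1\in\PP_1,\dots,\p_s\in\PP_s$ such that:
\begin{itemize}
\item the split primes $\p$ with $\ell\nmid v_\p(t)$ are exactly $\p_1,\dots,\p_s$;
\item $\p_1$ and $\p_2$ have different residue characteristics.
\end{itemize}
The next proof adapts the method of Mazur and Rubin~\cite{MR} for lowering Selmer ranks by twisting; see also~\cite{Yu}.

\begin{proposition}\label{prop:stable}
If $t$ is admissible, then $\rank J_t(K)=\rank J_t(F)$.
\end{proposition}

\begin{proof}
Let $\xi\in\Sel_t$. By Lemma~\ref{lem:rank}, it suffices to show that $\xi=1$. Choose a prime $w_j$ above each $\p_j$, and let $T=\{w_1,\sigma w_1,\dots,w_s,\sigma w_s\}$. For every $w\notin T$ we have $\xi\in W_w(1)$. Indeed, if $w\mid\ell$ or $w\neq\sigma w$, then $W_w(t)=W_w(1)$ by Lemma~\ref{lem:local}, and otherwise $\xi$ is trivial at $w$ by Lemma~\ref{lem:silent}.

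Apply Hilbert reciprocity to $\xi$ and $\eta_j$. The primes outside $T$ contribute nothing, by Lemma~\ref{lem:local}(a), and $\eta_j$ is trivial at the primes of $T$ other than $w_j$ and $\sigma w_j$. Since $\sigma$ fixes $\zeta$ and inverts both $\xi$ and $\eta_j$, we get
\[
1=(\xi,\eta_j)_{w_j}\,(\xi,\eta_j)_{\sigma w_j}=(\xi,\eta_j)_{w_j}^2 .
\]
So $(\xi,\eta_j)_{w_j}=1$. As $\eta_j$ is unramified and nontrivial at $w_j$, the class $\xi$ is unramified at $w_j$. By Lemma~\ref{lem:local}(c) it is trivial at $w_j$, and hence also at $\sigma w_j$.

Thus $\xi\in W_w(1)$ for all $w$, and we may write $\xi=\prod_j\eta_j^{e_j}$. Triviality at $w_j$ gives $\ell\mid e_j$ for each $j$, so $\xi=1$.
\end{proof}

\subsection{Twists of positive rank}

If $t=y^2-y$, then $C_t$ contains the point $(1,y)$. In Section~\ref{sec:exists} we prove the following.

\begin{proposition}\label{prop:exists}
There exists $y\in F\setminus\{0,1\}$ such that $y^2-y$ is admissible.
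\end{proposition}

A single such $y$ is enough.

\begin{proposition}\label{prop:positive}
If $y\in F\setminus\{0,1\}$ and $t=y^2-y$ is admissible, then $\rank J_t(F)>0$.
\end{proposition}

\begin{proof}
Suppose that the class $P$ of $(1,y)-\infty$ has finite order. For each prime number $r$, at least one of $\p_1,\p_2$ has residue characteristic different from $r$. Lemma~\ref{lem:torsion}, applied above that prime, shows that $\phi$ kills the $r$-primary component of $P$. Hence $\phi P=0$, which says that $(1,y)$ and $(\zeta,y)$ are linearly equivalent. This is impossible on a curve of positive genus.
\end{proof}

\section{Proof of Proposition~\ref{prop:exists}}\label{sec:exists}

For $m\in\Z^d$, let $|m|$ be the largest absolute value of a coordinate. For $E\subseteq\Z^d$ and an integer $i\geq0$, put
\[
Q_i:=\{m\in\Z^d:|m|\leq2^i\},\qquad \delta_i(E):=\frac{\#(E\cap Q_i)}{\#Q_i}.
\]

\begin{lemma}\label{lem:differences}
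Let $B,M\subseteq\Z^d$. Suppose that $z^\ell M\subseteq M$ for every positive integer $z$, and that $(B-B)\cap M=\emptyset$. Then for all $N\geq2$,
\[
\delta_N(B)\sum_{i=0}^N\delta_i(M)\ll_{d,\ell}\log N.
\]
\end{lemma}

This is a relative of the theorem of Furstenberg~\cite{Furstenberg} and S\'ark\"ozy~\cite{Sarkozy} on differences that are perfect powers, and we use the increment strategy that is standard in that subject (compare~\cite{LM}).\footnote{Proposition~\ref{prop:exists} could also be deduced from the much harder bound of Balog, Pelik\'an, Pintz, and Szemer\'edi~\cite{BPPS} for sets of integers with no $\ell$-th power differences. We do not use that result.} No estimate for Weyl sums or Gauss sums is needed, because Cauchy--Schwarz lets us replace $M$ by a whole cube. This is Vinogradov's device for bilinear sums, in the form used by K\'atai~\cite{Katai}.

\begin{proof}
Put $\alpha=\delta_N(B)$. We may assume that $B\subseteq Q_N$, that $\alpha\geq1/N$, and that $N$ is large in terms of $d$ and $\ell$. Set $n=N^4$, and let $g$ be the least integer with $2^g\geq n^{\ell^2+2}$, so that $g\ll\log N$.

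Write $e(x)=e^{2\pi\sqrt{-1}\,x}$. For $\theta\in(\R/\Z)^d$, let $\|\theta\|$ be the largest distance from a coordinate of $\theta$ to~$\Z$. By orthogonality,
\[
d\nu:=\frac1{\#B}\Big|\sum_{b\in B}e(b\cdot\theta)\Big|^2d\theta
\]
is a probability measure on $(\R/\Z)^d$, and $\int e(m\cdot\theta)\,d\nu=0$ for every $m\in M$. For integers $q\geq1$ and $i$, let
\[
Z(q,i):=\{\theta:\|q^\ell\theta\|\leq2^{-i}n^{-\ell-1}\}.
\]

\emph{The increment.} We claim that every set $Z=Z(q,i)$ with $i\geq0$ is contained in a set $Z'=Z(q',i-g)$ such that
\begin{equation}\label{eq:increment}
\nu(Z')\geq\nu(Z)+\tfrac14\delta_i(M)\nu(Z)^2-2/n.
\end{equation}
For $m\in Q_i$, put $S_m(\theta)=\frac1n\sum_{z=1}^ne\big((qz)^\ell m\cdot\theta\big)$. If $\theta\in Z$, then each $(qz)^\ell m\cdot\theta$ is within $d/n\leq1/6$ of an integer, so $\operatorname{Re}S_m(\theta)\geq1/2$. If $m\in M$, then $\int S_m\,d\nu=0$. Writing $Z^c$ for the complement of $Z$, we deduce by Cauchy--Schwarz that
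\[
\tfrac14\nu(Z)^2\leq\Big|\int_{Z^c}S_m\,d\nu\Big|^2\leq\int_{Z^c}|S_m|^2\,d\nu\qquad(m\in M\cap Q_i).
\]
Now average the last integral over \emph{all} $m\in Q_i$ and expand the square. The diagonal terms contribute at most $1/n$. Bounding the other terms by the largest of them, we find an integer $k=z_1^\ell-z_2^\ell$ with $1\leq k\leq n^\ell$ such that
\begin{equation}\label{eq:expand}
\tfrac14\delta_i(M)\nu(Z)^2\leq\frac1n+\int_{Z^c}\Big|\frac1{\#Q_i}\sum_{m\in Q_i}e(kq^\ell m\cdot\theta)\Big|\,d\nu.
\end{equation}
Take $Z'=Z(kq,i-g)$. This contains $Z$, because $k^\ell\leq2^g$. By the formula for a geometric series, the integrand in \eqref{eq:expand} is at most $1/n$ unless $\|kq^\ell\theta\|\leq2^{-i}n$. In that case
\[
\|(kq)^\ell\theta\|\leq2^{-i}n^{\ell^2-\ell+1}\leq2^{g-i}n^{-\ell-1},
\]
so $\theta\in Z'$. The integral is therefore at most $1/n+\nu(Z'\setminus Z)$, which proves \eqref{eq:increment}.

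\emph{The iteration.} Fix $i_0$ with $N-2g<i_0\leq N-g$. The set $Z(1,i_0)$ contains all $\theta$ with $\|\theta\|\leq2^{-N}/(6d)$, and for these $\theta$ we have $|\sum_{b\in B}e(b\cdot\theta)|\geq\#B/2$. Hence $\nu(Z(1,i_0))\geq c\alpha$, where $c=\frac14(3d)^{-d}$.

Starting from this set, apply the claim successively with $i=i_0,i_0-g,i_0-2g,\dots$, for as long as $i\geq0$. At each step, the masses $\rho=\nu(Z)$ and $\rho'=\nu(Z')$ satisfy $c/N\leq\rho\leq\rho'\leq1$, and
\begin{equation}\label{eq:telescope}
\delta_i(M)\leq9\Big(\frac1\rho-\frac1{\rho'}\Big)+\frac1N.
\end{equation}
Indeed, this is clear if $\delta:=\delta_i(M)\leq1/N$. Otherwise $\delta\rho^2/8\geq c^2/(8N^3)\geq2/n$, so \eqref{eq:increment} gives $\rho'\geq\rho+\delta\rho^2/8$, and then $1/\rho-1/\rho'\geq\delta/(8+\delta\rho)\geq\delta/9$.

Sum \eqref{eq:telescope} over the steps, and then over the $g$ choices of $i_0$. Each $i$ with $0\leq i\leq N-g$ occurs once. Using $\delta_i(M)\leq1$ for the remaining $g$ values of $i$, we obtain
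\[
\sum_{i=0}^N\delta_i(M)\leq\frac{9g}{c\alpha}+1+g\ll\frac{\log N}{\alpha}.\qedhere
\]
\end{proof}

We apply the lemma to $\OO_F$, identified with $\Z^d$ by a choice of basis. Implied constants may now depend on $K/F$, $\ell$, and the choices already made. Call an ideal of $\OO_F$ \emph{silent} if it is a product of inert primes not dividing $\ell$; repetitions and the empty product are allowed. Define:
\begin{itemize}
\item $B$ to be the set of $a\in\OO_F$ such that $a\equiv1\pmod{\ell^2}$ and $(a)$ is silent;
\item $M_0$ to be the set of $m\in\OO_F$ such that $m\equiv1\pmod{\ell^2}$ and $(m)=\p_1\cdots\p_s\fa$, where $\fa$ is silent, $\p_j\in\PP_j$, and $\p_1,\p_2$ have different residue characteristics.
\end{itemize}

\begin{lemma}\label{lem:count}
For all large $N$,
\[
\sum_{i=0}^N\delta_i(B)\gg N^{1/2}\qquad\text{and}\qquad\sum_{i=0}^N\delta_i(M_0)\gg N^{1/2}(\log N)^2.
\]
\end{lemma}

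\begin{proof}
We first count ideals. A fixed number field has $\asymp X$ ideals of norm at most $X$, so the sum of their reciprocal norms is $\asymp\log X$. Let $I(X)$ and $S(X)$ be the parts of this sum, for $F$, that come from silent ideals and from products of split primes, respectively. Only finitely many primes are neither silent nor split, so $I(X)S(X)\gg\log X$. Each split prime lies below two primes of $K$ of the same norm, so $S(X)^2$ is at most the sum of the reciprocal norms of the ideals of $\OO_K$ of norm at most $X^2$. Thus $S(X)^2\ll\log X$, and
\[
I(X)\gg(\log X)^{1/2}.
\]

Take $X=2^{N/4}$. In the case of $B$, let $\fb$ run over the silent ideals of norm at most $X$. In the case of $M_0$, fix $\p_3,\dots,\p_s$, and let $\fb$ run over the ideals $\p_1\cdots\p_s\fa$ as in the definition of $M_0$ for which $\p_1$, $\p_2$, and $\fa$ have norm at most $X$. The pairs $\p_1,\p_2$ with equal residue characteristic contribute at most $\sum_p(d/p)^2\ll1$ to $\sum1/\Nm(\p_1\p_2)$. So, by \eqref{eq:cheb}, in the two cases we have
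\begin{equation}\label{eq:ideals}
\sum_\fb\frac1{\Nm\fb}\gg N^{1/2}\qquad\text{and}\qquad\sum_\fb\frac1{\Nm\fb}\gg N^{1/2}(\log N)^2.
\end{equation}

Next we pass from ideals to elements. Let $H$ be the ray class field of $F$ modulo $\ell^2$. The group $\Gal(KH/F)$ is generated by the complement of its index two subgroup $\Gal(KH/K)$. By Chebotarev's theorem, the inert primes not dividing $\ell$ therefore generate the ray class group, and we may fix a silent ideal in each ray class. For every $\fb$, one of these finitely many ideals $\fc$ satisfies $\fb\fc=(m)$ with $m\equiv1\pmod{\ell^2}$. Then $m$ lies in $B$ or $M_0$, respectively, and each $m$ arises from a bounded number of $\fb$. The units congruent to $1$ modulo $\ell^2$ have finite index in $\OO_F^\times$, so by Dirichlet's unit theorem we may choose $m$ with all its archimedean absolute values comparable. Then $|m|^d\ll\Nm\fb\ll2^{3N/4}$, and in particular $m\in Q_N$ for large $N$.

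The smallest cube $Q_i$ containing $m$ has $\ll|m|^d$ elements. So $m$ contributes $\gg1/\Nm\fb$ to the sum in the statement, and the lemma follows from \eqref{eq:ideals}.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop:exists}$]
Let $M=\bigcup_{z\geq1}z^\ell M_0$, the union being over positive integers $z$. The first bound of Lemma~\ref{lem:count} shows that $\delta_N(B)$ is not $o(N^{-1/2})$. Together with the second bound, this gives
\[
\delta_N(B)\sum_{i=0}^N\delta_i(M)\gg(\log N)^2
\]
for infinitely many $N$. By Lemma~\ref{lem:differences}, the sets $B-B$ and $M$ must meet. That is,
\[
a-b=z^\ell m\qquad\text{for some $a,b\in B$, $m\in M_0$, and $z\geq1$.}
\]
Put $y=a/b$, so that $y^2-y=z^\ell am/b^2\neq0$. The elements $a$, $b$, and $m$ are congruent to $1$ modulo $\ell^2$, and so, as $\ell$ is odd, they are $\ell$-th powers at every prime above $\ell$. No split prime divides $ab$, and the split primes dividing $m$ are the primes $\p_1,\dots,\p_s$ in the definition of $M_0$, each occurring once. Hence $y^2-y$ is admissible.
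\end{proof}

\section{Proof of the main theorem (Theorem~\ref{thm:main})}\label{sec:final}

Let $K/F$ be an arbitrary quadratic extension of number fields. Choose an odd prime $\ell$ that is unramified in $K/\Q$, and a primitive $\ell$-th root of unity $\zeta$. Since $\ell$ is totally ramified in $\Q(\zeta)$, we have $[K(\zeta):K]=[F(\zeta):F]=\ell-1$, so $K(\zeta)/F(\zeta)$ is quadratic. Lemma~\ref{lem:enlarge} provides an extension $F'/F(\zeta)$ of degree $\ell$ such that the quadratic extension $K'=KF'$ of $F'$ has $s(K'/F')\geq2$.

Applying Propositions~\ref{prop:exists}, \ref{prop:stable}, and~\ref{prop:positive} to $K'/F'$, we obtain a Jacobian $J_t$ over $F'$ with
\[
\rank J_t(K')=\rank J_t(F')>0.
\]
Let $A$ be its Weil restriction from $F'$ to $F$. Then $A(F)=J_t(F')$ and $A(K)=J_t(K\otimes_FF')=J_t(K')$. Hence $\rank A(F)=\rank A(K)>0$, which proves Theorem~\ref{thm:main}. Corollary~\ref{cor:main} follows by the reduction in~\cite{MRS}.\qed

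\end{document}
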